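\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}
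\DeclareMathOperator{\im}{im}

\begin{document}

\title[Higher scattering diagrams]{Higher scattering diagrams and their consistent completion from Maurer--Cartan equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the consistent completion theorem of Kontsevich--Soibelman and Gross--Siebert to scattering diagrams which have strata of every codimension and take values in a differential graded Lie algebra. We show that the dg Lie algebra controlling such diagrams is quasi-isomorphic to the abelian one formed by their incoming data. Hence all incoming data can be completed, and the completions form a contractible space. No genericity is assumed. The canonical completion is an exact average of sums over tropical disks. For polyvector fields, the incoming data may be arbitrary tropical cycles, and we obtain a wall-crossing formula for disk potentials with arbitrary incidence conditions in every dimension. We also construct theta functions in this setting.
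\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

A scattering diagram assigns automorphisms to walls, that is, to polyhedra of codimension one. The basic theorem of the subject, due to Kontsevich--Soibelman \cite{KS06,KS14} and Gross--Siebert \cite{GS}, says that incoming walls can be completed in an essentially unique way to a diagram without monodromy. It underlies the tropical vertex \cite{GPS,AG} and the canonical bases of cluster algebras \cite{GHKK}, and it has a counterpart for Hall algebras \cite{Bri}. Chan--Leung--Ma \cite{CLM} recovered the completion from the asymptotics of a Maurer--Cartan element. Leung--Ma--Young \cite{LMY} extended this approach to graded Lie algebras, refined tropical counts and theta functions.

From the Maurer--Cartan point of view, walls are only part of the structure. They correspond to $1$-forms with values in vector fields, while the extended Kodaira--Spencer algebra contains forms of all degrees with values in all polyvector fields. The other terms occur in counting problems. Gross' diagram for tropical disks through points of the plane \cite{Gro} has monodromy around the points, and Chan--Ma \cite{CM} account for it by a $2$-form with values in bivector fields. In dimension $r$, a single point condition creates strata of every codimension from $0$ to $r$; see Example \ref{ex:orthant}.

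One is thus led to diagrams in which walls carry automorphisms, joints carry homotopies trivializing the monodromy, and deeper strata carry higher homotopies. The natural uniqueness statement for their completion is the contractibility of a space of choices. The purpose of this paper is to prove the completion theorem in this form.

\subsection*{Main results}

Let $M$ be a lattice and $V=M\otimes\R$. In place of asymptotic families of forms we use \emph{cylindrical forms} on $V$, which far out along each cone of some fan are pulled back from the normal space of that cone. To a tropical dg Lie algebra $\h=\bigoplus_p\h_p$ (Definition \ref{def:tropical}) we associate a dg Lie algebra $\cL$ of $\h$-valued cylindrical forms. The examples include the quantum torus, the divergence-free polyvector fields on a torus and, after a generic choice of directions, every dg Lie algebra graded by a strictly convex cone.

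A \emph{higher scattering diagram} is a Maurer--Cartan element $\Phi\in\cL$. Each weight $p$ has a direction $u_p\in M$. The \emph{incoming data} $\rho(\Phi)$ are obtained by restricting each component $\Phi_p$ to infinity in the direction $u_p$. Write $\cI$ for the complex $\rho(\cL)$.

\begin{theorem*}[See Theorem \ref{thm:main}]
The map $\rho:\cL\to\cI$ is a surjective quasi-isomorphism of dg Lie algebras, where $\cI$ has the zero bracket. For every closed $\Pi\in\cI^1$, the higher scattering diagrams with incoming data $\Pi$ form a contractible Kan complex with a canonical base point $\mathcal{S}(\Pi)$.
\end{theorem*}

In particular, higher scattering diagrams are unobstructed, and all homotopy groups of their moduli space can be read off from $\cI$; see Corollary \ref{cor:groups}. We next describe $\mathcal S(\Pi)$ when $\Pi$ is obtained by smoothing polyhedral data with a bump function $\chi$.

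\begin{theorem*}[See Theorem \ref{thm:disks}]
There is an exact equality
\[
\mathcal{S}(\Pi)=\sum_T\frac{1}{|\Aut T|}\Big(\int \delta_{P_T(a)}\,d\mu(a)\Big)\,g_T .
\]
Here $T$ runs over labeled trees and $g_T$ is an iterated bracket. The polyhedron $P_T(a)$ is swept out by the stops of tropical disks of type $T$ whose incidence conditions are translated by independent random vectors $a$ with density $\chi$.
\end{theorem*}

For polyvector fields, the tropical condition is the vanishing of the tropical monodromy operator, and closedness of the incoming data is the balancing condition.

\begin{theorem*}[See Theorem \ref{thm:cycles}]
Let $m_1,\dots,m_s\in M$, and let $Z_i\subset V$ be an effective tropical cycle, of any codimension, which is invariant under $\R m_i$. These data have a canonical completion, in which tropical disks are counted with positive integer multiplicities. The resulting disk potentials $W(x)$, $x\in V$, are related by volume-preserving automorphisms, and the constant terms of their powers do not depend on $x$.
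\end{theorem*}

Finally, Theorem \ref{thm:theta} constructs theta functions for dg modules. It identifies the whole cohomology of the deformed differential, and not only its flat sections, with that of the incoming data.

Several ingredients come from earlier work. Integration along $u_p$ is the propagator of \cite{CLM,LMY}. Cylindrical forms are modeled on forms on tropical toric varieties, as in \cite{JSS}. The parametrization of Maurer--Cartan elements by a contraction is Kuranishi's method \cite{Kur}, whose simplicial versions are found in \cite{Hin,Get,Ban}. The monodromy operator is a form-level version of the eigenwave of \cite{MZ}. Mandel--Ruddat \cite{MR} showed that Schouten brackets compute tropical multiplicities, and Losev--Lysov \cite{LL} use related tree expansions in tropical mirror symmetry. Maurer--Cartan equations for planar webs appear in a different setting in \cite{GMW,KKS}. The new point is that restriction to infinity is a morphism of dg Lie algebras onto an abelian one. Once this is isolated, the proofs are short.

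The results are structural and limited in scope. We work formally and over a vector space, so we do not address singular affine manifolds or convergence. We also do not settle the main open problems on ordinary scattering diagrams, such as quantum positivity for general skew-symmetrizable cluster algebras.

\section{Cylindrical forms and higher scattering diagrams}

Fix a lattice $M$ with dual $N$. Put $V=M\otimes\R$ and $\Lambda=\bigwedge^*(N\otimes\R)$, so that a differential form on $V$ is a smooth map $V\to\Lambda$. Write $\tau_u$ for translation by $u\in V$ and $\iota_u$ for contraction with $u$. A form $\alpha$ is \emph{$u$-basic} if $\iota_u\alpha=\iota_ud\alpha=0$.

\subsection{Cylindrical forms}

Given a finite set $F\subset N$ and $R\geq0$, put
\[
N_x=\Span_\R\{n\in F \mid |\langle x,n\rangle|\leq R\},\qquad x\in V.
\]

\begin{definition}
A smooth form $\alpha$ on $V$ is \emph{cylindrical} if there is a pair $(F,R)$ such that $\alpha(x)$ and $d\alpha(x)$ lie in $\bigwedge^*N_x$ for all $x\in V$. We call $(F,R)$ a \emph{bound} for $\alpha$.
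\end{definition}

A bound remains a bound when $F$ and $R$ are enlarged. The cylindrical forms therefore constitute a commutative dg algebra $\cA$. We always assume that $F$ spans $N\otimes\R$, so that the hyperplanes $n^\perp$, $n\in F$, cut out a complete fan $\Sigma_F$.

\begin{lemma}\label{lem:restrict}
Let $\alpha\in\cA$ have bound $(F,R)$ and let $u\in V$.
\begin{enumerate}
\item On every compact set, $\tau_{tu}^*\alpha$ is independent of $t$ for $t\gg0$. The limit $\rho_u\alpha$ is cylindrical and $u$-basic. The map $\rho_u$ is an idempotent endomorphism of the dg algebra $\cA$, whose image consists of the $u$-basic forms.
\item Let $\sigma\in\Sigma_F$. For $w$ in the relative interior of $\sigma$, the form $\alpha_\sigma:=\rho_w\alpha$ does not depend on $w$ and is pulled back from $V/\Span\sigma$. If $u\in\sigma$, then $\rho_w\rho_u\alpha=\alpha_\sigma$.
\end{enumerate}
\end{lemma}

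\begin{proof}
Let $K\subset V$ be compact, and let $C$ be a compact convex subset of the relative interior of $\sigma$. For $t_0$ large, every $n\in F$ which does not vanish on $\sigma$ has absolute value greater than $R$ on
\[
U=K+[t_0,\infty)C+\sigma .
\]
Thus $N_x\subset\sigma^\perp$ for $x\in U$, so on $U$ the forms $\alpha$ and $d\alpha$ are killed by contraction with $\Span\sigma$. By Cartan's formula, $\alpha$ is constant along segments in $U$ parallel to $\Span\sigma$. Every $u$ lies in the relative interior of some cone, so this proves the existence of the limits, as well as (2). The pair $(F,R)$ is a bound for $\rho_u\alpha$, since $N_{x+tu}\subset N_x$ for large $t$. The remaining claims are immediate.
\end{proof}

\subsection{Tropical dg Lie algebras}

Let $P\subset\Z_{\geq0}^s\setminus\{0\}$ be closed under addition. Let $\h=\bigoplus_{p\in P}\h_p$ be a $P$-graded dg Lie algebra over $\C$. We call $p$ the \emph{weight}, to distinguish it from the cohomological degree. Induction on the weight means induction on the sum of the coordinates of $p$. Tensor products carry Koszul signs, and $\Lambda$ has zero differential.

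\begin{definition}\label{def:tropical}
A \emph{tropical structure} on $\h$ consists of vectors $u_p\in M$ and graded $\Lambda$-submodules $\ft_p\subset\Lambda\otimes\h_p$, $p\in P$, with the following properties.
\begin{enumerate}
\item[(T1)] $\bigoplus_p\ft_p$ is a dg Lie subalgebra of $\Lambda\otimes\h$.
\item[(T2)] $\iota_{u_p}\ft_p\subset\ft_p$.
\item[(T3)] If $a\in\ft_p$ and $b\in\ft_{p'}$ are both killed by $\iota_{u_{p+p'}}$, then $[a,b]=0$.
\end{enumerate}
\end{definition}

The subspace $\ft_p$ prescribes which conormal directions a stratum carrying a given element of $\h_p$ may have. Condition (T3) says that two strata do not interact if the direction of their product is tangent to both.

\begin{example}[Skew-symmetric type]\label{ex:skew}
Let $P$ be the set of non-zero lattice points of a strictly convex rational polyhedral cone in $N\otimes\R$, and let $\omega$ be an integral skew-symmetric form on $N$. Suppose that $[\h_p,\h_{p'}]=0$ whenever $\omega(p,p')=0$, as is the case for the quantum torus. Put
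\[
u_p=\omega(p,\cdot),\qquad \ft_p=(p\wedge\Lambda)\otimes\h_p .
\]
Then (T1) holds because $p\wedge p'=(p+p')\wedge p'$, and (T2) holds because $\langle u_p,p\rangle=0$. If $0\neq a\in\ft_p$ and $\iota_ua=0$, then applying $\iota_u$ to $p\wedge a=0$ gives $\langle u,p\rangle=0$. For $u=u_{p+p'}$ this says $\omega(p,p')=0$, which proves (T3).
\end{example}

\begin{example}[General type]\label{ex:general}
Keep $P$ and $\ft_p$ as in Example \ref{ex:skew}, but let $\h$ be any $P$-graded dg Lie algebra. Choose $u_p\in M\cap p^\perp$ so that $\langle u_p,p'\rangle\neq0$ whenever $p=p'+p''$ with $p',p''\in P$ not proportional. This excludes finitely many proper subspaces of $p^\perp$. By the previous computation, non-zero $a,b$ as in (T3) have proportional weights. Then $p\wedge p'=0$, and so $[a,b]=0$. Thus Hall--Lie algebras are covered as well.
\end{example}

\subsubsection{Polyvector fields}\label{sec:poly}

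Fix $m_1,\dots,m_s\in M$ and variables $t_1,\dots,t_s$ of even degrees. For $p\in P=\Z_{\geq0}^s\setminus\{0\}$ put $u_p=\sum_ip_im_i$. The zero vector is allowed.

Let $\Lambda'$ be a second, complexified copy of $\Lambda$, with generators $\partial_n$ of degree one and contractions $\iota'_u$. Consider the graded commutative algebra
\[
B=\bigoplus_p\Lambda\otimes\Lambda'\,t^pz^{u_p}.
\]
The divergence $\Delta$ is the odd operator which equals $\iota'_{u_p}$ in weight $p$. Let $\h_p$ be the kernel of $\Delta$ on $\Lambda't^pz^{u_p}$, with degrees lowered by one. Then $\h$ is the graded Lie algebra of divergence-free polyvector fields on the torus. Regard $\Lambda\otimes\h$ as a subspace of $B$. The Schouten bracket is given by the Tian--Todorov formula
\begin{equation}\label{eq:TT}
[a,b]=(-1)^{|a|}\Delta(ab),
\end{equation}
where $|a|$ is the degree in $\Lambda\otimes\h$. For instance,
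\[
[z^m\partial_n,z^{m'}\partial_{n'}]=z^{m+m'}\big(\langle m',n\rangle\partial_{n'}-\langle m,n'\rangle\partial_n\big).
\]

The \emph{monodromy operator} $\cN$ is the degree zero derivation of $B$ which kills $\Lambda$ and the monomials $t^pz^{u_p}$, and sends $\partial_n$ to the $1$-form $n$.

\begin{lemma}\label{lem:poly}
The subspaces $\ft_p=\ker\cN\cap(\Lambda\otimes\h_p)$ define a tropical structure on $\h$.
\end{lemma}

\begin{proof}
Checking on generators gives
\begin{equation}\label{eq:comm}
\iota_u\cN-\cN\iota_u=\iota'_u,\qquad \iota'_u\cN=\cN\iota'_u .
\end{equation}
So $\cN$ is a derivation commuting with $\Delta$, and (T1) follows from \eqref{eq:TT}. For $a\in\ft_p$ we have $\cN\iota_{u_p}a=-\Delta a=0$ and $\Delta\iota_{u_p}a=-\iota_{u_p}\Delta a=0$. This is (T2).

Let $a,b$ be as in (T3) and put $u=u_{p+p'}$. By \eqref{eq:comm}, $\iota'_ua=\iota'_ub=0$. Since $\iota'_u$ is a derivation, $\Delta(ab)=\iota'_u(ab)=0$.
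\end{proof}

\subsection{Higher scattering diagrams}

Let $\h$ be a tropical dg Lie algebra. Put
\[
\cL_p=\{\alpha\in\cA\otimes\h_p\mid \alpha(x)\in\ft_p\text{ for all }x\in V\},\qquad \cL=\prod_{p\in P}\cL_p .
\]
The partial derivatives of a $\ft_p$-valued form are $\ft_p$-valued, and $\ft_p$ is a $\Lambda$-module. Hence $d$ preserves $\cL_p$. By (T1), $\cL$ is a dg Lie algebra with differential $D=d+d_\h$.

\begin{definition}
A \emph{(consistent) higher scattering diagram} is an element $\Phi\in\cL^1$ satisfying
\begin{equation}\label{eq:MC}
D\Phi+\tfrac12[\Phi,\Phi]=0 .
\end{equation}
Define $\rho:\cL\to\cL$ to be $\rho_{u_p}$ in weight $p$, and let $\cI=\prod_p\cI_p$ be its image. We call $\rho(\Phi)$ the \emph{incoming data} of $\Phi$, and $\Phi$ a \emph{completion} of $\rho(\Phi)$.
\end{definition}

To explain the terminology, truncate $\h$ at some weight, so that $\Phi$ has a single bound $(F,R)$. By Lemma \ref{lem:restrict}, each cone $\sigma\in\Sigma_F$ of codimension $k$ carries a Maurer--Cartan form $\Phi_\sigma$ on its normal space $V/\Span\sigma\cong\R^k$. The limits of $\Phi_\sigma$ at infinity are the forms carried by the cones containing $\sigma$. So a chamber carries a Maurer--Cartan element of $\h$, and a wall carries a gauge transformation between the elements on its two sides. A joint carries a homotopy from the product of the surrounding gauge transformations to the identity, and so on.

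\begin{remark}\label{rem:classical}
Take Example \ref{ex:skew} with $\h$ in degree zero. Then $\Phi$ is a flat connection. It vanishes far from the walls, and each wall $\sigma$ has a holonomy $\Theta_\sigma$. The weights occurring in $\Phi_\sigma$ are normal to $\sigma$, so its values commute and $\log\Theta_\sigma=-\int\Phi_\sigma$.

The holonomy along a large dilate of a generic loop is the path ordered product of the $\Theta_\sigma^{\pm1}$. Hence the pairs $(\sigma,\Theta_\sigma)$ form a consistent scattering diagram in the usual sense. By Lemma \ref{lem:restrict}(2), if $u_p\in\sigma$ then the weight $p$ part of $\log\Theta_\sigma$ is computed from $\rho(\Phi)$ alone. Thus prescribing $\rho(\Phi)$ prescribes the incoming walls in the sense of \cite{GHKK}.
\end{remark}

\section{Solution of the Maurer--Cartan equation}

\subsection{The homotopy operator}

For $u\in M$ and $\alpha\in\cA$ define
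\[
H_u\alpha=-\int_0^\infty\tau_{tu}^*\,\iota_u\alpha\,dt .
\]
By Lemma \ref{lem:restrict}, on a compact set the integrand vanishes for large $t$. So $H_u\alpha$ is a smooth form.

\begin{lemma}\label{lem:homotopy}
The operator $H_u$ preserves $\cA$, and
\[
dH_u+H_ud=1-\rho_u,\qquad H_u^2=H_u\rho_u=\rho_uH_u=0 .
\]
\end{lemma}

\begin{proof}
The first identity is Cartan's formula integrated over $t$.

Let $(F,R)$ be a bound for $\alpha$ and put $c=\max_{n\in F}|\langle u,n\rangle|$. Let $F'$ consist of $F$ together with the elements
\[
\langle u,n\rangle n'-\langle u,n'\rangle n,\qquad n,n'\in F,
\]
and let $R'=(2c+1)R$. Write $N'_x$ for the subspaces defined by $(F',R')$.

Let $y=x+tu$, and suppose that $\iota_u\alpha(y)$ or $\iota_ud\alpha(y)$ is non-zero. Then some $n\in F$ satisfies $|\langle y,n\rangle|\leq R$ and $\langle u,n\rangle\neq0$. Both contractions lie in $\bigwedge^*(N_y\cap u^\perp)$. The space $N_y\cap u^\perp$ is spanned by the elements $\langle u,n\rangle n'-\langle u,n'\rangle n$ with $n'\in F$ and $|\langle y,n'\rangle|\leq R$. Each of these takes the same value at $x$ as at $y$, and this value is at most $2cR$ in modulus. Hence $N_y\cap u^\perp\subset N'_x$.

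It follows that $H_u\alpha(x)$ and $H_ud\alpha(x)$ lie in $\bigwedge^*N'_x$. By the first identity, so does $dH_u\alpha(x)$. Thus $H_u\alpha\in\cA$.

Finally, $H_u^2=0$ because $\iota_u^2=0$, and $H_u\rho_u=0$ because $\rho_u\alpha$ is $u$-basic. Also $\rho_uH_u=0$, because $H_u\alpha(x+tu)=0$ for large $t$.
\end{proof}

By (T2), the operators $H_{u_p}$ assemble to an operator $H$ of degree $-1$ on $\cL$. It anticommutes with $d_\h$, so
\begin{equation}\label{eq:contraction}
DH+HD=1-\rho,\qquad H^2=H\rho=\rho H=0 .
\end{equation}

\begin{lemma}\label{lem:key}
We have $\rho[\alpha,\beta]=0$ for all $\alpha,\beta\in\cL$.
\end{lemma}

\begin{proof}
Let $\alpha\in\cL_p$, $\beta\in\cL_{p'}$ and $u=u_{p+p'}$. Since $\rho_u$ is multiplicative, $\rho[\alpha,\beta]=[\rho_u\alpha,\rho_u\beta]$. The forms $\rho_u\alpha$ and $\rho_u\beta$ take values in $\ft_p$ and $\ft_{p'}$ and are killed by $\iota_u$. Now apply (T3) at each point.
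\end{proof}

\subsection{The space of completions}

Let $\Omega_k$ be the dg algebra of polynomial forms on the $k$-simplex, and put $\cL_{(k)}=\prod_p\cL_p\otimes\Omega_k$. Following Hinich \cite{Hin}, the \emph{moduli space} of higher scattering diagrams is the simplicial set $\MC_\bullet(\cL)$ whose $k$-simplices are the Maurer--Cartan elements of $\cL_{(k)}$. Define $\cI_{(k)}$ and $\MC_\bullet(\cI)$ in the same way, using the zero bracket on $\cI$. Thus $\MC_k(\cI)$ consists of the closed elements of degree one in $\cI_{(k)}$.

We continue to write $D$ for the total differential. Equation \eqref{eq:contraction} and Lemma \ref{lem:key} remain true in $\cL_{(k)}$. Let $K_k$ be the degree zero part of $H(\cL_{(k)})$.

\begin{theorem}\label{thm:main}
Let $\h$ be a tropical dg Lie algebra.
\begin{enumerate}
\item The map $\rho:\cL\to\cI$ is a surjective quasi-isomorphism of dg Lie algebras.
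\item The map $\Phi\mapsto(\rho\Phi,H\Phi)$ is an isomorphism of simplicial sets
\[
\MC_\bullet(\cL)\cong\MC_\bullet(\cI)\times K_\bullet ,
\]
and $K_\bullet$ is a contractible Kan complex.
\item For each closed $\Pi\in\cI^1$, the completions of $\Pi$ form a contractible Kan complex. Exactly one completion $\mathcal{S}(\Pi)$ is killed by $H$. It is the unique solution of
\begin{equation}\label{eq:fixed}
\Phi=\Pi-\tfrac12H[\Phi,\Phi].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{eq:contraction} and Lemma \ref{lem:key}.

For (2), let $\Pi\in\MC_k(\cI)$ and $\kappa\in K_k$. By induction on the weight, the equation
\begin{equation}\label{eq:kuranishi}
\Phi=\Pi+D\kappa-\tfrac12H[\Phi,\Phi]
\end{equation}
has a unique solution $\Phi\in\cL_{(k)}^1$. Since $H\kappa=\rho\kappa=0$, equation \eqref{eq:contraction} gives $HD\kappa=\kappa$. Therefore $\rho\Phi=\Pi$ and $H\Phi=\kappa$.

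We claim that $G=D\Phi+\frac12[\Phi,\Phi]$ vanishes. Using $D\Pi=0$, equation \eqref{eq:contraction} and Lemma \ref{lem:key}, we find
\[
G=\tfrac12(1-DH)[\Phi,\Phi]=\tfrac12HD[\Phi,\Phi]=H[D\Phi,\Phi]=H[G,\Phi].
\]
The last step is the Jacobi identity $[[\Phi,\Phi],\Phi]=0$. The weight $p$ part of the right hand side involves only components of $G$ of smaller weight. So $G=0$ by induction.

Conversely, if $\Phi$ is a Maurer--Cartan element, then $\rho\Phi$ is closed by Lemma \ref{lem:key}, and
\[
\Phi=\rho\Phi+DH\Phi+HD\Phi=\rho\Phi+D(H\Phi)-\tfrac12H[\Phi,\Phi].
\]
Thus $\Phi$ is the solution of \eqref{eq:kuranishi} for the pair $(\rho\Phi,H\Phi)$. This proves bijectivity. The maps $\rho$ and $H$ commute with faces and degeneracies.

We have
\[
K_\bullet=\prod_p\bigoplus_{j\geq0}H(\cL_p)^{-j}\otimes\Omega^j_\bullet .
\]
A compatible family of polynomial $j$-forms on the faces of a simplex extends to the simplex \cite[Lemma 10.7]{FHT}. Hence every map from the boundary of a simplex to $K_\bullet$ extends over the simplex, which means that $K_\bullet$ is a contractible Kan complex. Part (3) follows by taking the fiber over $\Pi$ and setting $\kappa=0$.
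\end{proof}

In the situation of Remark \ref{rem:classical}, $\cL$ is concentrated in positive degrees. Then $K_\bullet$ is a point and the completion is unique.

\begin{cor}\label{cor:groups}
For every base point and all $k\geq0$, we have $\pi_k\MC_\bullet(\cL)\cong H^{1-k}(\cI)$. In Examples \ref{ex:skew} and \ref{ex:general}, this is
\[
\prod_{p\in P}\Omega^1_c(V/p^\perp)\otimes H^{-k}(\h_p),
\]
where $\Omega_c^1$ denotes the compactly supported $1$-forms on a line.
\end{cor}

\begin{proof}
For an abelian dg Lie algebra $\cI$ one has $\pi_k\MC_\bullet(\cI)=H^{1-k}(\cI)$; see \cite{Get}. The first claim thus follows from Theorem \ref{thm:main}.

In the two examples, $\cL_p=\cA^{(p)}\otimes\h_p$, where $\cA^{(p)}$ is the complex of cylindrical forms divisible by $p$. For $u\in M\cap p^\perp$, the operators $H_u$ and $\rho_u$ preserve $\cA^{(p)}$. They also preserve the property of being $u'$-basic, for any $u'$. Applying Lemma \ref{lem:homotopy} successively to a basis of $M\cap p^\perp$ retracts $\cA^{(p)}$ onto the cylindrical $1$-forms pulled back from $V/p^\perp$.

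These are exactly the compactly supported ones. Indeed, for a fixed bound, the function $\langle x,p\rangle$ is bounded on the set where $p\in N_x$. Since $H^*(\cI)=H^*(\cL)$, the formula follows.
\end{proof}

The factor $\Omega^1_c(V/p^\perp)$ records the positions of the incoming walls with normal $p$.

\section{Tropical counting and theta functions}

\subsection{Tropical disks}

By a polyhedron we mean a closed convex polyhedron in $V$ with rational slopes. A cooriented polyhedron $C$ of codimension $k$ defines a current of integration $\delta_C$ of degree $k$. Let $\nu_C\in\Lambda$ be a conormal volume form of $C$.

\begin{definition}
\emph{Polyhedral incoming data} consist of a finite sum
\[
Z=\sum_{j\in J}\delta_{C_j}\otimes g_j,\qquad g_j\in\h_{p_j}^{\,1-\codim C_j},
\]
such that $\nu_{C_j}\otimes g_j\in\ft_{p_j}$ and $C_j+\R u_{p_j}=C_j$ for all $j$, and $DZ=0$.
\end{definition}

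Fix a smooth compactly supported function $\chi\geq0$ on $V$ of integral one, and let $\Pi=\chi*Z$ be the convolution. The form $\chi*\delta_C$ is a multiple of $\nu_C$ and is supported within a bounded distance of $C$. Its differential is a sum of forms of the same kind for the facets of $C$. So $\chi*\delta_C$ is cylindrical, with $F$ containing the functionals which define $C$. It follows that $\Pi$ is a closed element of $\cI^1$.

A \emph{labeled tree} $T$ is a rooted binary tree whose leaves are labeled by elements of $J$. Its weight $p_T$ is the sum of the weights of its leaves. Suppose that $T$ has $k$ leaves, and let $a\in V^k$ assign a vector to each leaf. For a single leaf with label $j$, put $P_T(a)=C_j+a$ and $g_T=g_j$. If $T$ is obtained by joining $T'$ and $T''$, and $a=(a',a'')$, put
\[
P_T(a)=\big(P_{T'}(a')\cap P_{T''}(a'')\big)-\R_{\geq0}\,u_{p_T},\qquad g_T=[g_{T'},g_{T''}].
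\]
Thus $P_T(a)$ is the locus of stops of tropical disks of type $T$ whose unbounded edges lie in the translated polyhedra. An edge of weight $p$ travels in the direction $-u_p$.

The \emph{expected codimension} of $P_T(a)$ is the sum of the codimensions of its leaves, minus $k-1$. If $P_T(a)$ is non-empty of the expected codimension, then $\delta_{P_T(a)}$ denotes its current of integration, with the coorientation specified in the proof below. Otherwise we put $\delta_{P_T(a)}=0$. Let $\mu$ be the probability measure on $V^k$ with density $\prod_i\chi(a_i)$.

\begin{theorem}\label{thm:disks}
For any polyhedral incoming data, the following equality of currents holds in each weight:
\[
\mathcal{S}(\Pi)=\sum_T\frac{1}{|\Aut T|}\Big(\int_{V^k}\delta_{P_T(a)}\,d\mu(a)\Big)\otimes g_T .
\]
\end{theorem}

\begin{proof}
The bracket is symmetric on elements of degree one. Iterating \eqref{eq:fixed} therefore gives $\mathcal{S}(\Pi)=\sum_T\Phi_T/|\Aut T|$. Here $\Phi_T=(\chi*\delta_{C_j})\otimes g_j$ for a leaf, and $\Phi_T=-H[\Phi_{T'},\Phi_{T''}]$ in general. Write $\Phi_T=\alpha_T\otimes g_T$.

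Let $j_1,\dots,j_k$ be the labels of the leaves and put $C=\prod_iC_{j_i}\subset V^k$. For each of the $k-1$ internal vertices $v$, let $u_v$ be the direction of the weight of the subtree at $v$. Define a linear map
\[
e:V\times\R^{k-1}\to V^k,\qquad e(x,s)_i=x+\sum_vs_vu_v,
\]
where $v$ runs over the vertices between the $i$-th leaf and the root. Let $\pi:V\times\R_{\geq0}^{k-1}\to V$ be the projection. Up to sign, $H_u$ is pullback along $(x,t)\mapsto x+tu$ followed by integration over $t\geq0$. Hence
\begin{equation}\label{eq:pushpull}
\alpha_T=\epsilon_T\,\pi_*e^*\big(\chi^{\otimes k}*\delta_C\big),
\end{equation}
where the Koszul sign $\epsilon_T$ depends only on the degrees.

To justify combining the iterated integrals in \eqref{eq:pushpull}, consider the map from $\R^{k-1}$ to the normal space of $C$ induced by $e$. If it is injective, then the integrand has compact support on the fibers of $\pi$, and Fubini's theorem applies. If it is not injective, then the integrand is killed by contraction with a non-zero constant vertical vector, and both sides vanish.

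We have $\chi^{\otimes k}*\delta_C=\int\delta_{C+a}\,d\mu(a)$. For $a$ outside finitely many affine hyperplanes, the restriction of $e$ to each face of $V\times\R^{k-1}_{\geq0}$ is transverse to each face of $C+a$. For such $a$, the pullback of $\delta_{C+a}$ is the current of the cooriented polyhedron
\[
\mathfrak{M}_T(a)=e^{-1}(C+a)\cap\big(V\times\R_{\geq0}^{k-1}\big).
\]
Fubini's theorem gives
\[
e^*(\chi^{\otimes k}*\delta_C)=\int\delta_{\mathfrak{M}_T(a)}\,d\mu(a).
\]
This includes the case in which $e$ does not surject onto the normal space of $C$. There $e^*\nu_C=0$, and $\mathfrak{M}_T(a)$ is empty for almost all $a$.

By construction, $\pi(\mathfrak{M}_T(a))=P_T(a)$. Suppose that $\mathfrak{M}_T(a)$ is non-empty. In the injective case above, $\pi$ maps it bijectively onto $P_T(a)$, which then has the expected codimension. We coorient $P_T(a)$ so that $\delta_{P_T(a)}=\epsilon_T\pi_*\delta_{\mathfrak{M}_T(a)}$. In the other case $P_T(a)$ has larger codimension, and $\delta_{P_T(a)}=0$. Substituting in \eqref{eq:pushpull} completes the proof.
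\end{proof}

Leaves with the same label are translated independently. This is why the incoming data need not be in general position. At a point where disks of type $T$ are not cut out transversally, they contribute with the probability that they survive the translation. These probabilities play the role of the constants $c_{L,\sigma}$ of \cite{LMY}.

\subsection{Scattering of tropical cycles}

We now use the polyvector fields of Section \ref{sec:poly}. Let $C$ be a polyhedron of codimension $k$. Choose a basis $n_1,\dots,n_k$ of its conormal lattice, so that the affine span of $C$ is given by equations $n_j=c_j$. Define a current with values in $\Lambda'$ by
\[
\cur{C}=\mathbf{1}_C\prod_{j=1}^k\delta(n_j-c_j)\,n_j\,\partial_{n_j}.
\]
It does not depend on the basis, and it is killed by $\cN$. It is killed by $\iota'_m$ if $m$ is tangent to $C$.

An \emph{effective tropical cycle} $Z$ is a finite polyhedral complex of pure dimension whose maximal cells $C$ have weights $w_C\in\Z_{>0}$ satisfying the balancing condition. This requires, for every cell $\sigma$ of codimension one in $Z$, that $\sum_{C\supset\sigma}w_Cv_{C/\sigma}$ be tangent to $\sigma$. Here $v_{C/\sigma}\in M$ represents the primitive vector pointing from $\sigma$ into $C$. Put $\cur{Z}=\sum_Cw_C\cur{C}$.

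\begin{lemma}\label{lem:currents}
\begin{enumerate}
\item If $Z$ is a tropical cycle, then $d\cur{Z}=0$.
\item If $C$ and $C'$ meet transversally, then $\cur{C}\cur{C'}=i\,\cur{C\cap C'}$. Here $i$ is the index of the sum of their conormal lattices in the conormal lattice of $C\cap C'$.
\item If $m\in M$ is not tangent to $C$, then $H_m\iota'_m\cur{C}=\ell\,\cur{C-\R_{\geq0}m}$. Here $\ell$ is the divisibility of $m$ in the normal lattice of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a facet $\sigma$ of $C$, complete $n_1,\dots,n_k$ to a basis of the conormal lattice of $\sigma$ by an element $n$ with $\langle v_{C/\sigma},n\rangle=1$. Differentiating $\mathbf 1_C$ produces the factor $\delta(n-c)\,n$ along $\sigma$. Since $\iota'_v(n\partial_n)=-\langle v,n\rangle n$, we get
\[
d\cur{C}=-\sum_\sigma\iota'_{v_{C/\sigma}}\cur{\sigma}.
\]
Now (1) follows from the balancing condition.

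In (2), passing to a basis of the conormal lattice of $C\cap C'$ multiplies the delta functions by $i^{-1}$ and the factor $\prod n_j\partial_{n_j}$ by $i^2$.

For (3), choose the basis so that $\langle m,n_1\rangle=\ell$ and $\langle m,n_j\rangle=0$ for $j>1$. Then $-\iota_m\iota'_m(n_1\partial_{n_1})=\ell^2$, and integrating $\delta(n_1+t\ell-c_1)$ over $t$ contributes $\ell^{-1}$.
\end{proof}

Let $Z_1,\dots,Z_s$ be effective tropical cycles such that the cells of $Z_i$ are invariant under $\R m_i$. Give $t_i$ the degree $2-2\codim Z_i$. By Lemma \ref{lem:currents}(1),
\[
Z=\sum_it_iz^{m_i}\cur{Z_i}
\]
constitutes polyhedral incoming data. The following cases are basic.
\begin{itemize}
\item If $Z_i=V$, the corresponding term is a monomial of a Landau--Ginzburg potential.
\item If $Z_i$ is a tropical hypersurface, it is a family of incoming walls, as in \cite{AG}.
\item If $m_i=0$, it is an incidence condition at an interior marked point.
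\end{itemize}

The leaves of a tree $T$ are now labeled by maximal cells of the $Z_i$. Suppose that $P_T(a)$ is non-empty of the expected codimension for an open set of $a$. Then we put
\[
\Mult(T)=\prod_{\text{leaves}}w_C\prod_vi_v\ell_v\in\Z_{>0},
\]
where $i_v$ and $\ell_v$ are the integers of Lemma \ref{lem:currents} for the intersection and the sweep at the vertex $v$. Other trees do not contribute.

\begin{theorem}\label{thm:cycles}
The completions of $\Pi=\chi*Z$ form a contractible space, and
\begin{equation}\label{eq:cycles}
\mathcal{S}(\Pi)=\sum_T\frac{\Mult(T)}{|\Aut T|}\,t^{p_T}z^{u_{p_T}}\int\cur{P_T(a)}\,d\mu(a).
\end{equation}
Let $W(x)\in\C[M][[t_1,\dots,t_s]]$ be the value at $x$ of the $0$-form part of $\mathcal S(\Pi)$. Every smooth path from $x$ to $x'$ determines an automorphism of $\C[M][[t_1,\dots,t_s]]$ which preserves the invariant volume form of the torus and sends $W(x)$ to $W(x')$. For each $j\geq 0$, the coefficient of $z^0$ in $W(x)^j$ is independent of $x$.
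\end{theorem}

\begin{proof}
Contractibility follows from Lemma \ref{lem:poly} and Theorem \ref{thm:main}. For elements of degree one, \eqref{eq:TT} gives $-H[a,b]=H\Delta(ab)$. By Lemma \ref{lem:currents}, each vertex therefore contributes the factor $i_v\ell_v$ with a positive sign. So \eqref{eq:cycles} is the formula of Theorem \ref{thm:disks}.

By \eqref{eq:cycles}, the $k$-form part $\Phi^{(k)}$ of $\mathcal{S}(\Pi)$ takes values in divergence-free $k$-vector fields. The $1$-form part of \eqref{eq:MC} reads
\[
dW+[\Phi^{(1)},W]=0 .
\]
Thus $W$ is parallel for the connection $d+\Phi^{(1)}$. Parallel transport converges $t$-adically and preserves the volume form, so it gives the required automorphism.

Since vector fields act by derivations, $W^j$ is parallel as well. If $\langle m,n\rangle=0$, then $z^m\partial_n(f)$ has no constant term for any $f$. Hence the constant term of $W^j$ has zero differential.
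\end{proof}

The walls alone are in general not consistent. The $2$-form part of \eqref{eq:MC} says that the curvature of $d+\Phi^{(1)}$ is $-[\Phi^{(2)},W]$. The monodromy around a joint is thus accounted for by the bivector field which the joint carries. For point conditions in the plane, this is the situation of \cite{Gro,CM}.

\begin{example}\label{ex:orthant}
Let $e_1,\dots,e_r$ be a basis of $M$. Take $Z_i=V$ and $m_i=e_i$ for $1\leq i\leq r$, together with a point condition $Z_0=\{0\}$ with $m_0=0$. Modulo $t_0^2$, the contributing trees with more than one leaf attach distinct legs $i_1,\dots,i_k$ successively to the point. Such a tree has multiplicity one and sweeps out the cone spanned by
\[
-e_{i_1},\quad -e_{i_1}-e_{i_2},\quad\dots,\quad -e_{i_1}-\dots-e_{i_k}.
\]
Summing over the orderings gives
\[
\mathcal{S}(\Pi)\equiv\sum_{i=1}^rt_iz^{e_i}+t_0\sum_{I\subset\{1,\dots,r\}}\Big(\prod_{i\in I}t_iz^{e_i}\Big)\,\chi*\cur{\textstyle\sum_{i\in I}\R_{\leq0}e_i}.
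\]
So every face of the negative orthant is a stratum.
\end{example}

\subsection{Theta functions}

Let $E=\bigoplus_{p\in P\cup\{0\}}E_p$ be a graded dg module over $\h$. Grade the square zero extension $\h\ltimes E$ by giving $\h_p$ the weight $(p,0)$ and $E_p$ the weight $(p,1)$. We call $E$ \emph{tropical} if the tropical structure of $\h$ has been extended to $\h\ltimes E$. The associated dg Lie algebra is then $\cL\ltimes\cE$ for a dg module $\cE$. Put $\cI_E=\rho(\cE)$. A higher scattering diagram $\Phi$ defines a differential $D_\Phi=D+\Phi$ on $\cE$.

For example, suppose in Example \ref{ex:skew} that $E_p$ has direction $m+u_p$ for a fixed $m\in M$, and that $\h_{p'}$ kills $E_p$ whenever $\langle m+u_p,p'\rangle=0$. Allowing all of $\Lambda\otimes E_p$ makes $E$ tropical, by the computation in that example. This covers the action of the classical and quantum torus Lie algebras on monomials.

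\begin{theorem}\label{thm:theta}
Let $E$ be a tropical dg module and $\Phi$ a higher scattering diagram. Then
\[
\rho:(\cE,D_\Phi)\to(\cI_E,D)
\]
is a quasi-isomorphism. It has the canonical chain section
\[
\theta(f)=\sum_{j\geq0}(-H\Phi)^jf ,
\]
where $H\Phi$ denotes the action of $\Phi$ followed by $H$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:key}, applied to $\cL\ltimes\cE$, gives $\rho(\Phi\cdot\cE)=0$. So $\rho$ is a chain map. Also $\rho\theta=1$, because $\rho H=0$.

The element $s=\theta(f)$ satisfies $s=f-H(\Phi s)$. By \eqref{eq:contraction} and Lemma \ref{lem:key},
\[
D_\Phi s=Df+HD(\Phi s).
\]
Equation \eqref{eq:MC} gives $D(\Phi s)=-\Phi\,D_\Phi s$. Hence $D_\Phi s=Df-H(\Phi\,D_\Phi s)$, that is, $D_\Phi\theta(f)=\theta(Df)$.

It remains to show that $\ker\rho$ is acyclic. On $\ker\rho$, the chain map $D_\Phi H+HD_\Phi$ equals $1+\Phi H+H\Phi$. This is invertible because $\Phi$ raises the weight. A null-homotopic chain map can be invertible only on an acyclic complex.
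\end{proof}

When $\h$ and $E$ are in degree zero and $f$ is a constant monomial $z^m$, the element $\theta(f)$ is the unique flat section with incoming data $z^m$. It is the counterpart of the flat sections which are identified in \cite{LMY} with sums over broken lines. In general, Theorem \ref{thm:theta} shows that the cohomology of $D_\Phi$, in every degree, is canonically independent of $\Phi$.

\end{document}
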